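# Bandwidth Has Exponent k − O(1) under the Primal Pathwidth SETH

Claude

*Autonomous unpublished manuscript*

## Abstract

For fixed $k$, dynamic programming decides in time $O(n^k)$ whether a graph has bandwidth at most $k$ (Saxe 1980; Gurari and Sudborough 1984). Known lower bounds only exclude an exponent of $o(k)$. We determine the exponent up to an additive constant, assuming Lampis's Primal Pathwidth SETH (pw-SETH), and we show that this assumption is necessary. The following are equivalent:

1. The pw-SETH is false.
2. For some $k\ge 8$ and $\varepsilon>0$, bandwidth at most $k$ can be decided in time $O(n^{k-6-\varepsilon})$ on trees of pathwidth at most 2.
3. For some $\varepsilon>0$ and all large $k$, it can be decided in time $O(n^{(1-\varepsilon)k})$ on all graphs.

Without any assumption, the optimal exponent is $\lambda k+o(k)$, both on trees and on general graphs, where $2^\lambda$ is the optimal base for 3-SAT parameterized by pathwidth. Under the Orthogonal Vectors assumption for any number of lists, the constant 6 improves to 4.

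## 1 Introduction

### 1.1 Background and Motivation

This paper is about the following question: does the classical dynamic programming algorithm for Bandwidth have the right exponent?

A graph has bandwidth at most $k$ if its vertices can be numbered consecutively so that adjacent vertices receive numbers differing by at most $k$. Equivalently, its adjacency matrix can be permuted into a band of that width. The problem is NP-complete even on trees [8, 14]. Saxe [17] solved it in time $O(n^{k+1})$ for fixed $k$, and Gurari and Sudborough [9] improved this to $O(n^k)$. Both algorithms sweep the layout from left to right and remember the last $k$ vertices. To our knowledge, the bound has not been improved for general $k$.

Bandwidth is also a standard hard problem of parameterized complexity. It is W[$t$]-hard for every $t$ [1, 2] and XNLP-complete [3]. Dregi and Lokshtanov [7] excluded time $f(k)n^{o(k)}$, even on trees of pathwidth at most 2, under the Exponential Time Hypothesis (ETH). This leaves three gaps.

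1. **The coefficient of $k$ is unknown.** These results are compatible with an $O(n^{k/2})$ algorithm.
2. **The assumption is in doubt.** A refutation of the ETH was announced in October 2026 [16]; see also [4].
3. **The reductions go in one direction.** They do not say what would suffice for a faster algorithm, or whether trees are as hard as general graphs.

### 1.2 Summary of results

We address all three gaps using a hypothesis of Lampis [12].

**Hypothesis (pw-SETH).** There is no $\varepsilon>0$ for which 3-SAT can be solved in time $(2-\varepsilon)^p|\varphi|^{O(1)}$, given a formula $\varphi$ and a path decomposition of width $p$ of its primal graph.

The idea of [12] is that this problem stands for dynamic programming over a linear structure in general. It can therefore be equivalent to problems whose running times look quite different, including problems with running time $n^{k+O(1)}$. We show that Bandwidth, which [12] does not consider, is such a problem.

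**Equivalence.** Theorem 4 is the equivalence stated in the abstract. Under the pw-SETH, the optimal exponent thus lies between $k-6$ and $k$. Moreover, lowering the exponent below $k-6$ for a single $k$, and only on trees, would lower it by a constant factor for all large $k$ on all graphs.

**The exponent without assumptions.** Let $2^\lambda$ be the optimal base for 3-SAT parameterized by pathwidth. Theorem 5 shows that the optimal exponent of Bandwidth is $\lambda k+o(k)$, and at least $\lambda(k-6)$. This remains informative if the pw-SETH fails.

**Orthogonal Vectors.** Theorem 6 shows that time $O(n^{k-4-\varepsilon})$ would give a faster algorithm for Orthogonal Vectors with $k-4$ lists.

### 1.3 Overview of techniques

As in [12], we split each bag of the formula's decomposition into equal groups, and represent a group by one object with about $2^{p/k}$ states. Here the object is a long path, called a *thread*. Its state is the distance by which it is shifted relative to a rigid backbone. A tight bound imposes two requirements: each thread may use only one unit of bandwidth, and the whole tree must have size nearly linear in the number of states.

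**Monotone cheating.** Wherever a layout has free room, a thread can bunch up and change its shift. It can only increase the shift, however. Hence, if the sum of all shifts is unchanged, every shift is unchanged. This is the principle behind the monotone multi-assignments of [12, Section 3.3], which goes back to Iwata and Yoshida [11]. They compute the necessary counts with additional variables. In a layout we obtain the sum from volume: we cut the layout into sealed segments and fill each so that exactly the prescribed amount of room remains. This costs a constant amount of bandwidth, however many threads there are.

**Computing with sums.** We are left with nondecreasing counters that have a prescribed total at each step and can be tested one at a time. Section 3 shows that these can simulate dynamic programming. For a disjunction, we raise the total by one and allow only a counter that satisfies the disjunction to take the extra unit. To change one bit of a counter, we raise the total by a large amount, which other counters might share. We prevent sharing by recording the old value of the intended recipient in a pair of counters with constant sum. Neither member of such a pair can move.

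### 1.4 Previous work

**Bandwidth reductions.** Our trees use the architecture of Dregi and Lokshtanov [7], which builds on Monien [14]: a main path between two stars, narrow gates, threads carrying leaves, and filler paths. Nondecreasing counters appear as an intermediate problem in the XNLP-hardness proofs of Bodlaender, Groenland, Nederlof and Swennenhuis [3]. The new ingredients are the prescribed totals, their enforcement by one filler per segment, and the simulation in Section 3. Together these reduce the overhead in the parameter to an additive constant.

**Why the earlier reduction does not suffice.** The reduction of [7] starts from Clique and multiplies the parameter by a constant. Removing that factor would not be enough. As Lampis points out for other problems [12], matrix multiplication finds $k$-cliques in time $n^{ck}$ for some $c<1$ [15], so Clique cannot certify the coefficient 1.

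**Other work.** Recent papers on Bandwidth study forbidden subgraphs [5] and the recognition of graphs whose bandwidth is large relative to $n$ [18]. The pw-SETH has been applied to distance problems on graphs of bounded treewidth [10] and to graphical games [13]. It follows from the Orthogonal Vectors assumption for any number of lists [12]. A subexponential algorithm for 3-SAT does not by itself refute it, because a formula can have far more variables than its pathwidth. We use no result of [16].

### 1.5 Discussion and Directions for Further Work

We settle the coefficient of $k$, but not the additive constant. Three units of bandwidth are spent on the geometry, one on a counter that balances the total, and two on the recording pair. Closing the remaining gap may require a better algorithm as well as a better reduction. Our proof also does not cover caterpillars with short hairs, on which the problem is known to be XNLP-complete [3].

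## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$. A *layout* of a graph is a bijection $f$ from its vertices to an interval of integers. It has bandwidth at most $k$ if $|f(u)-f(v)|\le k$ for every edge $uv$. The corresponding decision problem for fixed $k$ is $k$-Bandwidth. Constants in $O(\cdot)$ may depend on $k$, but those in exponents are absolute unless stated otherwise. All our reductions are deterministic, so the results hold equally for deterministic and for randomized algorithms.

The *primal graph* of a CNF formula has the variables as vertices, with an edge between any two that share a clause. A *path decomposition* is a sequence of vertex sets, called bags, such that every edge lies in a bag and each vertex lies in a nonempty interval of bags. Its width is the largest bag size minus one. The variables of any clause lie together in some bag. Decompositions are given with the formula and counted in $|\varphi|$.

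We use one result of [12, Section 3.1]. A CNF formula with a path decomposition of width $p$ can be turned, in polynomial time, into an equisatisfiable 3-CNF formula with a path decomposition of width $p+O(1)$.

Let $\lambda$ be the infimum of the $c\ge0$ for which 3-SAT can be solved in time $2^{cp}|\varphi|^a$ for some constant $a$. Then $\lambda\le1$, and the pw-SETH says that $\lambda=1$. Let $e_k$ be the infimum of the $c\ge1$ for which $k$-Bandwidth can be solved in time $O(n^c)$. Define $e_k^{\rm tree}$ in the same way for trees of pathwidth at most 2.

## 3 Monotone Counters

This section introduces the intermediate problem. An instance with $K$ counters, $T$ steps and range $R\ge1$ consists of:

- integer *totals* $0\le s_1\le\dots\le s_T\le R$;
- sets $S_{t,i}\subseteq\{0,\dots,R\}$ for $t\in[T]$ and $i\in[K]$, given as bit vectors.

A *run* is a sequence $x^1\le\dots\le x^T$ of vectors of $K$ nonnegative integers, compared coordinatewise, with $\sum_i x_i^t=s_t$ for all $t$. We consider two problems.

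- **∃-Counters** asks for a run in which, at every step $t$, *some* $i$ has $x_i^t\in S_{t,i}$.
- **∀-Counters** asks for a run in which, at every step $t$, *every* $i$ has $x_i^t\in S_{t,i}$.

**Observation 1.** If a set of counters has the same sum at two steps of a run, then each of these counters has the same value at both steps.

This holds because no counter decreases. In particular, consecutive steps with equal totals impose their conditions on the same vector.

### 3.1 From satisfiability to counters

**Lemma 2.** Fix $d\ge1$. A 3-CNF formula $\varphi$ with a path decomposition of width $p$ can be transformed into an equivalent instance of ∃-Counters with $d+3$ counters, $T=|\varphi|^{O(1)}$ steps and range $R=2^{p/d}|\varphi|^{O(1)}$. The transformation takes time $2^{p/d}|\varphi|^{O(1)}$.

*Proof.* We first write a nondeterministic program that has a successful execution exactly when $\varphi$ is satisfiable. We then encode its executions as runs.

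Let $\varphi$ have $\nu\ge1$ variables and no empty clause. Put $w=\lceil(p+1)/d\rceil$ and $N=2^w$. A *slot* is a pair $(i,r)$ with $i\in[d]$ and $0\le r<w$. There are at least $p+1$ slots. Consider the variables in order of first appearance, and give each a slot not used by an earlier variable of its first bag. Variables that share a bag then have different slots. Also assign each clause to a bag containing its variables.

**The program.** It has counters $x_0,x_1,\dots,x_d$, initially zero. A variable with slot $(i,r)$ is stored in bit $r$ of $x_i$. The only operation that changes counters is a *transfer* $(i,\Delta,\Gamma)$. It either adds $\Delta$ to $x_0$, or adds $\Delta$ to $x_i$; the second choice is available only if $x_i\in\Gamma$.

For each bag, from left to right, the program does the following.

1. For each variable that first appears in this bag, with slot $(i,r)$, it performs the two transfers
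$$(i,\ 2^r,\ \{x:\text{bit } r \text{ of } x \text{ is } 0\})\quad\text{and}\quad(i,\ N-2^r,\ \{x:\text{bit } r \text{ of } x \text{ is } 1\}).$$
2. It tests that each clause assigned to this bag is satisfied by the stored values.

The two transfers can leave either value in slot $(i,r)$, and they change no other slot. A slot is reused only after its variable has left the decomposition. Hence some execution passes all tests if and only if $\varphi$ is satisfiable.

Number the transfers $(i_j,\Delta_j,\Gamma_j)$ for $j\in[J]$, where $J=2\nu$. Let $D_j=\Delta_1+\dots+\Delta_j$, so that $D_0=0$ and $D_J=\nu N$. Put $Z=2D_J+1$ and $R=D_J+(2J+1)Z$.

**The instance.** We use the counters $x_0,\dots,x_d$ and two more, $y$ and $y'$. The steps are grouped into phases $(j,\theta)$, with $j\in[J]$ and $\theta\in\{0,1\}$, in lexicographic order. These represent the moments before and after transfer $j$. Every step of phase $(j,\theta)$ has total
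$$D_{j-1}+\theta\Delta_j+(2j+1)Z.$$
The totals are nondecreasing, and by Observation 1 a run is constant during a phase. Writing $c=y-jZ$, we require the following in phase $(j,\theta)$.

- **(C1)** $y+y'=(2j+1)Z$.
- **(C2)** If $c$ is even, then $x_0=c/2+\theta\Delta_j$.
- **(C3)** If $c$ is odd, then $x_{i_j}=(c-1)/2+\theta\Delta_j$ and $(c-1)/2\in\Gamma_j$.
- **(C4)** If $\theta=1$, all clause tests that follow transfer $j$ and precede the next transfer are passed.

A step of ∃-Counters can express any disjunction of conditions on single counters. Thus each clause test takes one step, and so does any condition on $y$ alone.

The remaining requirements have the form "if $y\in A$ then $x=g(y)$", for a counter $x\ne y$ and an integer function $g$. We use one step to require that $y\notin A$ or $0\le g(y)\le R$. Then, for each binary position $r$ of $R$ and each $\gamma\in\{0,1\}$, we use the step
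$$y\notin A,\quad\text{or bit } r \text{ of } g(y) \text{ is } \gamma,\quad\text{or bit } r \text{ of } x \text{ is not } \gamma.$$
Each phase therefore needs $O(\log R)$ steps besides its clause tests. Since $R=O(\nu^2N)$ and $N\le4\cdot2^{p/d}$, the stated bounds follow.

**From an execution to a run.** In phases $(j,0)$ and $(j,1)$, give $x_0,\dots,x_d$ their values before and after transfer $j$, respectively. Using the values before the transfer, let $c=2x_0$ if the recipient is $x_0$, and $c=2x_{i_j}+1$ otherwise. In both phases set $y=jZ+c$ and $y'=(j+1)Z-c$.

As $0\le c\le Z$, both $y$ and $y'$ lie in $[jZ,(j+1)Z]$. They are therefore nondecreasing over the phases. The totals and (C1)–(C4) hold by construction.

**From a run to an execution.** By (C1), the sum $x_0+\dots+x_d$ equals $D_{j-1}+\theta\Delta_j$ in phase $(j,\theta)$. These counters therefore start at zero, and by Observation 1 they do not change between phases $(j,1)$ and $(j+1,0)$.

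The sum $y+y'$ is the same in phases $(j,0)$ and $(j,1)$, so $c$ is the same in both. By (C2) and (C3), one of $x_0,x_{i_j}$ increases by exactly $\Delta_j$ between these phases. If $c$ is odd, this counter is $x_{i_j}$, and its old value is in $\Gamma_j$. This accounts for the whole increase of the total, so no other counter changes. We obtain an execution of the program, and it passes all tests by (C4). ∎

### 3.2 Removing disjunctions

**Lemma 3.** For fixed $K$, an instance of ∃-Counters can be transformed into an equivalent instance of ∀-Counters with the same $K$ and $T$ and with range $O(TR)$. The transformation takes time nearly linear in the size of its output.

*Proof.* Put $M=T+K$. The new range is $MR+KT$, and the new totals and sets are
$$s'_t=Ms_t+K(t-1)+1,$$
$$S'_{t,i}=\{Ma+t-1:0\le a\le R\}\ \cup\ \{Ma+t:a\in S_{t,i}\}.$$

Given a solution $x$ of the original instance, choose for each $t$ one index $i$ with $x_i^t\in S_{t,i}$. Set $\eta_i^t=1$ for this index and $\eta_i^t=0$ for the others. The values
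$$Mx_i^t+t-1+\eta_i^t$$
are nondecreasing in $t$, have the required totals, and lie in the required sets.

Conversely, every solution of the new instance can be written in this form with $\eta_i^t\in\{0,1\}$, where $\eta_i^t=1$ only if $x_i^t\in S_{t,i}$. Since $0\le t-1+\eta_i^t<M$, the number $x_i^t$ is the integer quotient of the new counter by $M$. It is therefore nondecreasing in $t$. The condition on the total reads
$$M\Big(\sum_i x_i^t-s_t\Big)=1-\sum_i\eta_i^t.$$
The right side has absolute value less than $M$, so both sides are zero. Thus $x$ is a run, and at every step some $x_i^t$ lies in $S_{t,i}$. ∎

## 4 Bandwidth

We can now state the main result.

**Theorem 4.** The following statements are equivalent.

1. The pw-SETH is false.
2. There exist $k\ge8$ and $\varepsilon>0$ such that $k$-Bandwidth can be solved in time $O(n^{k-6-\varepsilon})$ on trees of pathwidth at most 2.
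3. There exist $\varepsilon>0$ and $k_0$ such that, for every $k\ge k_0$, $k$-Bandwidth can be solved in time $O(n^{(1-\varepsilon)k})$ on all graphs.

It follows from a quantitative statement that needs no hypothesis.

**Theorem 5.** For every $k\ge7$ we have $e_k\ge e_k^{\rm tree}\ge\lambda(k-6)$. Moreover,
$$\lim_{k\to\infty}e_k/k=\lim_{k\to\infty}e_k^{\rm tree}/k=\lambda.$$

*Proof of Theorems 4 and 5.* We use Lemmas 7 and 8, proved below.

Apply Lemma 2 with $d=k-6$, then Lemma 3, and then Lemma 7. In time $2^{p/(k-6)}|\varphi|^{O(1)}$ we obtain a tree of pathwidth at most 2 that has bandwidth at most $k$ exactly when $\varphi$ is satisfiable. An $O(n^c)$ algorithm with $c\ge1$ therefore solves 3-SAT in time $2^{cp/(k-6)}$ times a polynomial. Hence $e_k^{\rm tree}\ge\lambda(k-6)$.

For the other direction, fix $c>\lambda$. Combining Lemma 8 with a 3-SAT algorithm of base $2^c$ solves $k$-Bandwidth in time $O(n^{c(k+1)+a})$, where $a$ depends on $c$ but not on $k$. Thus $\limsup e_k/k\le\lambda$, which proves Theorem 5.

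If statement 1 holds, then $\lambda<1$, and the last algorithm gives statement 3. Statement 3 gives statement 2 by taking $k$ large enough that $\varepsilon k\ge7$. Statement 2 gives $\lambda(k-6)\le\max\{1,k-6-\varepsilon\}<k-6$, and so statement 1. ∎

In $d$-Orthogonal Vectors we are given $d$ lists, each of $N$ vectors in $\{0,1\}^D$. We must choose one vector from each list so that every coordinate is zero in some chosen vector. The Orthogonal Vectors assumption says that, for every $d\ge2$ and $\varepsilon>0$, there is no algorithm running in time $N^{d-\varepsilon}$ times a polynomial in $D$; see [6, 12]. This problem needs no transfers, so we can save two counters.

**Theorem 6.** Let $k\ge6$. Under the Orthogonal Vectors assumption, $k$-Bandwidth has no $O(n^{k-4-\varepsilon})$ algorithm for any $\varepsilon>0$, even on trees of pathwidth at most 2.

*Proof.* Let $d=k-4$. We build an instance of ∃-Counters with counters $x_0,\dots,x_d$, in which the range and all totals equal $dN$. A run is then a single vector.

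We use $d$ steps to require $x_i<N$ for each $i\in[d]$, and view $x_i$ as an index into list $i$. For each coordinate, one step requires that some indexed vector is zero there. The counter $x_0$ absorbs the rest of the total, so the two instances are equivalent.

Lemmas 3 and 7 produce an equivalent tree with $O(ND^2)$ vertices. We may assume $\varepsilon<1$. The supposed algorithm then solves $d$-Orthogonal Vectors in time $N^{d-\varepsilon}$ times a polynomial in $D$. ∎

### 4.1 From counters to trees

**Lemma 7.** Fix $k\ge5$ and let $K=k-3$. Given an instance of ∀-Counters with $K$ counters, $T$ steps and range $R$, we can construct a tree such that:

1. it has $O(TR)$ vertices and is constructed in time nearly linear in this bound;
2. it has pathwidth at most 2;
3. it has bandwidth at most $k$ if and only if the instance has a solution.

*Proof.* The tree contains a path $b_0,\dots,b_L$, the *backbone*, which will be forced into positions $0,k,\dots,kL$. For $\beta\in[L]$, *bucket* $\beta$ consists of the $k-1=K+2$ positions between $b_{\beta-1}$ and $b_\beta$. We call these positions *lanes* $1,\dots,k-1$, from left to right.

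Set
$$Q=kR,\qquad \ell=2Q+8,\qquad P=\ell+4,$$
$$H=T(K+1),\qquad L=(H+k)P,\qquad o_j=(j-1)P.$$
For $j\in[H]$, *segment* $j$ consists of buckets $o_j+1,\dots,o_j+\ell$, and *gate* $j$ consists of the next four buckets. Segment $H+1$ consists of the last $kP$ buckets. Let $\ell_j$ be the number of buckets in segment $j$.

Each segment $j$ has an *allowance* $\alpha_j$. Step $t$ of the instance corresponds to $K+1$ consecutive segments:

- the first has allowance $k(s_t-s_{t-1})$, where $s_0=0$;
- the others have allowance zero and are the *test segments* for $(t,1),\dots,(t,K)$.

Segment $H+1$ has allowance $KQ-ks_T$. Thus $0\le\alpha_j\le\ell_j$ for all $j$. The first $H$ allowances sum to $ks_T\le Q$, and all allowances together sum to $KQ$.

**Construction.** We attach the following to the backbone.

1. *(Walls.)* Add a vertex $u$ adjacent to $b_0$ and a vertex $u'$ adjacent to $b_L$. Give each of them $2k-1$ leaves.

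2. *(Threads.)* For each $i\in[K]$, add a path $v_{i,1},\dots,v_{i,L+Q}$, with $v_{i,1}$ adjacent to $b_0$.

3. *(Gates.)* For each $j\in[H]$, attach four leaves to $b_{o_j+\ell+1}$ and four leaves to $b_{o_j+\ell+3}$.

4. *(Tests.)* Suppose segment $j$ is the test segment for $(t,i)$, and put $\mu=o_j+Q+2$. Its *probe* consists of buckets $\mu+1,\dots,\mu+4$. Attach two leaves to $b_{\mu+1}$ and two leaves to $b_{\mu+3}$. For every
$$h\in\{0,\dots,Q+3\}\setminus\bigcup_{a\in S_{t,i}}\{ka,\,ka+1,\,ka+2,\,ka+3\},$$
attach one leaf to $v_{i,\mu+1+h}$, and call that vertex *marked for segment $j$*. Let $c_j\le Q+8$ be the number of leaves added for segment $j$ in this item. For other segments put $c_j=0$.

5. *(Fillers.)* For each $j\in[H+1]$, attach to $b_{o_j+1}$ one end of a new path with $2\ell_j-\alpha_j-c_j$ vertices.

Leaves attached to a thread are not counted as vertices of that thread. Note that vertices marked for segment $j$ have indices in
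$$[\,o_j+Q+3,\ o_j+2Q+6\,].\tag{1}$$

Items 2–5 add exactly
$$K(L+Q)+8H+2(L-4H)-KQ=(k-1)L\tag{2}$$
vertices, which is the number of positions in all buckets. This gives the size bound.

Deleting the path $u,b_0,\dots,b_L,u'$ leaves a union of caterpillars, each of pathwidth at most 1 and each attached to one vertex of that path. Sweep along the path, adding the current vertex to the bags of every caterpillar attached to it. This gives a path decomposition of width at most 2.

**From a solution to a layout.** Let $x$ be a solution. Put $X_{j,i}=kx_i^t$ for the segments $j$ of step $t$, and put $X_{0,i}=0$ and $X_{H+1,i}=Q$. Then $\sum_i(X_{j,i}-X_{j-1,i})=\alpha_j$. We place the vertices as follows.

- Put $b_\beta$ at position $k\beta$. Put $u$ at $-k$ and $u'$ at $kL+k$. The leaves of each wall fill the remaining positions within distance $k$ of it.

- In segment $j$, reserve $X_{j,i}-X_{j-1,i}$ buckets for thread $i$, using different buckets for different threads. This is possible because $\alpha_j\le\ell_j$. Lay out thread $i$ from left to right, using lane $i$ of every bucket and also lane $k-1$ of the buckets reserved for it. This uses exactly $L+Q$ positions, with consecutive positions at distance at most $k$.

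- Put the leaves of each gate in lanes $k-2$ and $k-1$ of its buckets. Each leaf goes in a bucket next to its backbone neighbor.

- In the test segment $j$ for $(t,i)$, no bucket is reserved, so bucket $\beta$ contains $v_{i,\beta+X_{j,i}}$. By (1), the vertices marked for this segment lie in distinct buckets of the segment. None lies in the probe, because $x_i^t\in S_{t,i}$. Put the leaf of each marked vertex in lane $k-1$ of the same bucket. Put the four leaves of the probe in lane $k-1$ of its four buckets, again next to their backbone neighbors.

- Segment $j$ now has $2\ell_j-\alpha_j-c_j$ free positions, including lane $k-2$ of every bucket. Lay out its filler in these positions from left to right. The first is at distance 2 from $b_{o_j+1}$, and consecutive ones are at distance at most $k$.

Every edge has length at most $k$, as required.

**From a layout to a solution.** Let $f$ be a layout of bandwidth at most $k$. We show in turn that the backbone is rigid, that the totals are respected, and that the tests are passed.

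*Claim A.* After reversing and translating $f$ if necessary, $f(b_\beta)=k\beta$ for all $\beta$, and the vertices of items 2–5 fill the buckets.

*Proof.* The vertex $u$ has degree $2k$. Its closed neighborhood therefore fills the interval $I$ of $2k+1$ positions centered at $f(u)$. Define $I'$ in the same way for $u'$, and assume that $I$ is to the left of $I'$. Call the vertices outside these intervals *inner*. By (2), there are $kL-1$ inner vertices.

No edge can jump over $I$ or $I'$. The inner path $b_1,\dots,b_{L-1}$ joins a neighbor of $b_0\in I$ to a neighbor of $b_L\in I'$, so it lies between the intervals. Since $b_0$ has a neighbor to the right of $I$, we have $f(b_0)>f(u)$. Hence $b_0$ has no neighbor to the left of $I$.

Every inner vertex is connected through inner vertices to a neighbor of $b_0$. So all inner vertices lie between $I$ and $I'$, and $f(b_L)-f(b_0)\ge kL$. The backbone has $L$ edges, so each has length exactly $k$. The claim follows. ◁

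We will use two consequences throughout. A neighbor of $b_\beta$ that lies in a bucket lies in bucket $\beta$ or $\beta+1$. Also, adjacent vertices that both lie in buckets lie in the same or consecutive buckets. In particular, a thread or filler cannot skip a bucket.

*Claim B.* Put $X_{0,i}=0$. For each $j\in[H]$ there are integers $X_{j,i}\ge X_{j-1,i}$ with the following properties.

(i) Gate $j$ contains only its eight leaves and, in each of its buckets $\beta$, the vertices $v_{i,\beta+X_{j,i}}$ for $i\in[K]$. Earlier vertices of each thread lie to the left of the gate, and later ones to the right.

(ii) Apart from thread vertices, segment $j$ contains exactly its filler and its $c_j$ test leaves.

(iii) $\sum_i(X_{j,i}-X_{j-1,i})=\alpha_j$. In particular, $X_{j,i}\le Q$.

*Proof.* We use induction on $j$. For $j=1$, the left end of the buckets plays the role of gate $0$.

The vertices of thread $i$ to the right of gate $j-1$ are those with index greater than $o_j+X_{j-1,i}$. There are at least $L-o_j>(k-1)P$ of them. They cannot all fit in segment $j$ and gate $j$. Hence every thread passes beyond gate $j$ and meets all four of its buckets.

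The first two buckets of the gate have $2K+4$ positions. They contain four leaves of the gate and at least $2K$ thread vertices, so they contain nothing else. The same holds for the last two buckets. Each thread thus has exactly one vertex in each bucket of the gate. It must therefore cross the gate just once, on four consecutive vertices. This defines $X_{j,i}$ and proves (i).

Thread $i$ has $\ell+X_{j,i}-X_{j-1,i}$ vertices in segment $j$, and it meets all $\ell$ buckets. Hence $X_{j,i}\ge X_{j-1,i}$.

The filler of segment $j$ and any leaves of its probe lie in the segment, since they cannot enter the gates. Because $X_{j-1,i}\le Q$, equation (1) shows that the vertices marked for segment $j$ also lie in the segment. So do their leaves. Counting the positions of the segment gives
$$K\ell+\sum_i(X_{j,i}-X_{j-1,i})+(2\ell-\alpha_j-c_j)+c_j\le(K+2)\ell.\tag{3}$$
Thus the sum in (3) is at most $\alpha_j$. By induction, $X_{j,i}\le\alpha_1+\dots+\alpha_j\le Q$.

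All thread vertices in segment $j$ and its adjacent gates consequently have indices in $[o_j-3,\ o_j+P+Q]$. By (1), none is marked for another segment. Other fillers and other leaves of the backbone cannot enter segment $j$ either. This proves (ii). Every position is occupied, so (3) is an equality, which proves (iii). ◁

*Claim C.* If segment $j$ is the test segment for $(t,i)$, then $|X_{j,i}-ka|\le1$ for some $a\in S_{t,i}$.

*Proof.* Since $\alpha_j=0$, every thread has exactly $\ell$ vertices in the segment. They form a path from its first bucket to its last, so each bucket contains one. Write $X=X_{j,i}$. The vertex of thread $i$ in bucket $\beta$ is $v_{i,\beta+X}$.

By (1), the marked vertices lie in buckets at most $o_j+2Q+6=o_j+\ell-2$. The probe also ends by that bucket. The last bucket of the segment therefore contains no test leaf. It has two positions not occupied by threads, and by Claim B(ii) these belong to the filler. The filler starts in one of the first two buckets, so it meets every bucket of the probe.

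The first two buckets of the probe now contain $2K$ thread vertices, at least two filler vertices, and two leaves of the backbone. They are full, and so are the last two buckets. Hence the vertices of thread $i$ in buckets $\mu+2$ and $\mu+3$ are unmarked, since their leaves would have to lie in the probe.

These vertices correspond to $h=X+1$ and $h=X+2$, both at most $Q+3$. Each of these values therefore lies in an interval $[ka,ka+3]$ with $a\in S_{t,i}$. As $k\ge5$, consecutive integers cannot lie in different such intervals. So $ka-1\le X\le ka+1$ for a single $a$. ◁

By Claim B, the $K+1$ segments of step $t$ have the same vector $(X_{j,i})_{i\in[K]}$. Call it $Y^t$. These vectors are nondecreasing in $t$, and $\sum_iY_i^t=ks_t$. By Claim C, we can choose $x_i^t\in S_{t,i}$ with $|Y_i^t-kx_i^t|\le1$. Then
$$k\,\Big|\sum_i x_i^t-s_t\Big|\le K<k\qquad\text{and}\qquad k\,(x_i^t-x_i^{t+1})\le2<k.$$
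Thus $x$ has the prescribed totals and is nondecreasing. It is a solution of the instance. ∎

### 4.2 From Bandwidth to satisfiability

The remaining reduction expresses the usual left-to-right sweep as a formula. It is a version of the argument that Bandwidth belongs to XNLP [3], with the memory counted precisely.

A graph with a vertex of degree greater than $2k$ has bandwidth greater than $k$. The bandwidth of a graph is the maximum over its components. It therefore suffices to treat connected graphs of maximum degree at most $2k$.

**Lemma 8.** Fix $k$, and let $G$ be a connected graph with $n\ge2$ vertices and maximum degree at most $2k$. In time $O(n^{O(1)})$, with an exponent independent of $k$, we can construct:

1. a 3-CNF formula that is satisfiable if and only if $G$ has bandwidth at most $k$;
2. a path decomposition of this formula of width $(k+1)\log_2n+O(1)$.

*Proof.* Name the vertices by distinct strings of $w=\lceil\log_2n\rceil$ bits, and order the neighbors of each vertex.

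For each position $j\in[n]$, create a block $B_j$ of $w$ variables that names the vertex placed there. Also create a variable $z_{j,a,\delta}$ for each $a\in[2k]$ and each $\delta$ with $1\le|\delta|\le k$ and $j+\delta\in[n]$. It asserts that the $a$-th neighbor of this vertex is placed at position $j+\delta$. We add the following clauses.

1. For each $j$ and each string that names no vertex, a clause forbids this value of $B_j$.
2. For each $j$, each vertex $v$ and each $a\le\deg(v)$, a clause states that $B_j=v$ implies $\bigvee_\delta z_{j,a,\delta}$.
3. For the same $j,v,a$ and each $\delta$, we add $w$ clauses, one per bit. They state that if $B_j=v$ and $z_{j,a,\delta}$ holds, then $B_{j+\delta}$ names the $a$-th neighbor of $v$.

The formula has $O(n^2\log^2n)$ literal occurrences.

A layout of bandwidth at most $k$ gives a satisfying assignment by the intended meaning of the variables. Conversely, take a satisfying assignment. Whenever a vertex is named at position $j$, each of its neighbors is named within distance $k$ of $j$. Since $G$ is connected, all $n$ vertices are named. There are only $n$ positions, so each vertex is named exactly once. We obtain a layout of bandwidth at most $k$.

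For the decomposition, let bag $j$ contain all variables belonging to positions $j,\dots,\min\{j+k,n\}$. Every clause involves positions at distance at most $k$, so this is a path decomposition. Its bags have size at most $(k+1)(w+4k^2)$. The conversion to 3-CNF recalled in Section 2 increases the width by only a constant. ∎
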